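\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Habs}{H_{\mathrm{abs}}}
\newcommand{\Tabs}{T_{\mathrm{abs}}}

\title[Orbit closures generated by linear systems]{Orbit closures generated by a linear system on a single curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

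\begin{document}

\begin{abstract}
We classify the $\GL(2,\RR)$-orbit closures of very general members of positive-dimensional linear systems of quadratic differentials on a single curve. Each is a locus of covers of a component of a stratum or of one of four exceptional orbit closures. Thus the classification of totally geodesic orbit closures remains true when the totally geodesic hypothesis is replaced by a condition on one fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calQ(\mu)$ be a stratum of quadratic differentials of genus $g$ with $n$ simple poles and $m$ simple zeros, and let $\pi:\calQ(\mu)\to\calM_{g,n}$ forget the differential. A $\GL(2,\RR)$-orbit closure $N\subseteq\calQ(\mu)$ is \emph{totally geodesic} if $\dim N=2\dim\pi(N)$. For such $N$, Benirschke \cite{Ben} showed that the closure of a general fiber of $\pi|_N$ is a linear space of dimension $\rank(N)$. When $\rank(N)\geq2$ he deduced that
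\[
\rank(N)\leq\max\left(m-g+1,\ \tfrac m2+1\right),
\]
and he classified the examples with at most two zeros. We drop the assumption that $N$ is totally geodesic and keep only one linear system on one curve.

\begin{definition}
A \emph{linear system of dimension $r$} on a compact Riemann surface $X$ is an $(r+1)$-dimensional space $\mathscr D$ of quadratic differentials on $X$ with at most simple poles. It is a \emph{pencil} if $r=1$. The orbit closure \emph{generated} by $\mathscr D$ is the smallest one containing the general member of $\mathscr D$.
\end{definition}

Orbit closures are algebraic and there are countably many \cite{EMM,Fil2}. Hence the generated orbit closure exists, and it is the orbit closure of a very general member. Every totally geodesic orbit closure is generated by a linear system.

We call $N$ a \emph{locus of covers} of $N'$ if every differential in $N$ is a pullback of one in $N'$, and every differential in $N'$ occurs in this way. The four \emph{exceptional} orbit closures are the totally geodesic orbit closures of rank two in
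\[
\calQ(-1^3,1^3),\quad \calQ(-1^4,1^4),\quad \calQ(-1,1^5),\quad \calQ(-1^4,1^{12})
\]
constructed by Eskin, McMullen, Mukamel and Wright \cite{MMW,EMMW} (the first three) and by Lam \cite{Lam} (the last).

\begin{thm}\label{thm:main}
Let $X$ be any compact Riemann surface and let $N$ be the orbit closure generated by a linear system of dimension $r\geq1$ on $X$. Then $N$ is a locus of covers of a connected component of a stratum, or of an exceptional orbit closure.
\end{thm}

In particular, away from covers of strata there is a rank bound that depends on neither $m$ nor $g$.

\begin{cor}\label{cor:rank}
If $N$ as above is not a locus of covers of a component of a stratum, then $\rank(N)=2$, $r=1$, and $\mu$ has at least three zeros.
\end{cor}

For totally geodesic $N$, Theorem \ref{thm:main} is known. Jia \cite{Jia} proved it in rank at least three. Rank two was settled by Apisa and Jia \cite{AJ} and independently in \cite{BR}. Apisa and Jia derive their classification from a more general theorem on orbit closures with positive-dimensional projectivized fibers. As far as we know, these results all concern the general fiber of $\pi|_N$. In Theorem \ref{thm:main} the linear system need not deform with the curve, and the general fiber may consist of finitely many lines.

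A pencil is \emph{primitive} if it is not the pullback of a pencil under a map of degree at least two. Theorem \ref{thm:main} follows from the known totally geodesic case and the next result, whose proof does not use that case.

\begin{thm}\label{thm:dense}
If the general member of a primitive pencil has a zero of order at least two, then the pencil generates a connected component of its stratum.
\end{thm}

The exceptional orbit closures show that the assumption on the zero cannot be removed.

To prove Theorem \ref{thm:dense} we let the moving zeros of the pencil approach a fixed zero. The linear equations of $N$ attach to the moving zeros a set of distinct vectors of equal length, and this limits which short saddle connections can stay parallel on $N$. A zero of odd order is then handled by the Picard--Lefschetz formula. A zero of even order can be merged with a single simple zero, and we study the Hodge structure along this collision.

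\section{The orbit closure of a pencil}

We first fix notation. Let $(\hat X,\omega)$ be the holonomy double cover of a differential that is not a square, and $\hat\Sigma$ the preimage of its zeros and poles. Let $H$ be the anti-invariant part of $H_1(\hat X,\hat\Sigma;\RR)$ and $\Habs\subseteq H$ the absolute part. An arc between singularities, with a branch of $\omega$, defines a class in $H$. The quotient $H/\Habs$ has one coordinate for each zero of even order, or \emph{even zero}. An anti-invariant cycle $c$ in $\hat X\setminus\hat\Sigma$ defines $c^*\in H^*$ by intersection.

For an orbit closure $N$, let $T\subseteq H^*$ be the real tangent space, $\Tabs\subseteq\Habs^*$ its image, and $R\subseteq H$ its annihilator. We say that $N$ has \emph{full rank} if $\Tabs=\Habs^*$. A \emph{rel vector} is one vanishing on $\Habs$. An even zero is \emph{free} if the rel vector moving only that zero lies in $T$. Two classes are \emph{$N$-parallel} if they are proportional modulo $R$. A point of $N$ is \emph{generic} if it avoids a suitable countable union of proper real-analytic subsets. At such a point, parallel saddle connections are $N$-parallel. We use the following results.

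\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $N$ is algebraic. In period coordinates it is locally a finite union of linear spaces defined over $\RR$ \cite{EMM,Fil2}.
\item $\Tabs$ is symplectic \cite{AEM} and is a Hodge substructure \cite{Fil1}. A holomorphic form with class in $\Tabs\otimes\CC$ vanishes on $R$; this is the twisted torsion theorem of \cite{Fil2}.
\item If a path in $N$ collapses one saddle connection $\gamma$ and the limiting double cover is connected, then $T\cap\operatorname{Ann}(\gamma)$ is the tangent space of an orbit closure in the boundary \cite{MW1}.
\item Fix a directed measured foliation. A relative cohomology class that is positive on its saddle connections and asymptotic cycles is the real part of a unique marked translation structure with this horizontal foliation. The structure depends continuously on the class \cite[Thms.~1.1, 1.2]{MiW}.
\end{enumerate}

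Let $\alpha$ be a holomorphic form with class in $\Tabs\otimes\CC$. Let $\beta$ be an anti-invariant form with at most simple poles in $\hat\Sigma$ whose class in $H^1(\hat X\setminus\hat\Sigma;\CC)^-=H_\CC$ lies in $R_\CC$. For holomorphic $\beta$ this means that $\beta$ is orthogonal to $\Tabs$. Then
\begin{equation}\label{eq:rauch}
\langle v,\ \alpha\beta/\omega\rangle=0\qquad\text{for all }v\in T.
\end{equation}
Indeed, represent $v$ by a closed form $\nu$ vanishing near $\hat\Sigma$. The derivative of $\alpha$ in the direction $v$ lies in $T_\CC$ by (F2), and its $(0,1)$-part is $\nu^{0,1}\alpha/\omega$. Pairing with $\beta$ gives \eqref{eq:rauch}. For a rel vector $v$ the identity reads $\sum_p v_p\Res_p(\alpha\beta/\omega)=0$. The variational formula is used in a similar way in \cite{MW2,KW}.

\subsection*{The linear equations}

Until the proof of Theorem \ref{thm:main}, $N$ is generated by a primitive pencil. Write it as
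\[
q_t=(z-t)q_0,\qquad z:X\to\PP^1,\quad d=\deg z,
\]
where the base differential $q_0$ is a general member. Let $S\subset\CC$ consist of the critical values of $z$ and the finite values of $z$ at singularities of $q_0$. For $t\notin S$, the points of $z^{-1}(t)$ are simple zeros of $q_t$, the \emph{moving zeros}. All other singularities are fixed and lie over $S$. The self-intersection locus of $N$ is a proper closed invariant subset, so it does not contain the pencil. Hence $T$ and $R$ are local systems on $\CC\setminus S$.

Let $\tilde X\to X$ be the connected double cover on which $\sigma=\sqrt{q_0}$ is defined. Let $I$ be its set of $2d$ sheets over a base point $t$, with involution $i\mapsto-i$. Let $V$ be the $d$-dimensional Euclidean space spanned by vectors $e_i=-e_{-i}$ that are orthonormal up to this identification, and write $v_i=\langle v,e_i\rangle$. We view an anti-invariant form $a$ on $\tilde X$ as a germ of a $V_\CC$-valued form with components $a_i$. By primitivity the germs $\sigma_i$, $i\in I$, are distinct.

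Join each $s\in S$ to $t$ by an arc, the arcs being disjoint except at $t$. The monodromies $g_s$ generate a group $G$ that is transitive on $I$, and their ordered product is $-1$. Lifting the arc from $s$ with coefficients $v\in V$ gives a class $v[s]$ in the anti-invariant homology of $\hat X_t$ relative to the preimage of $S\cup\{t\}$. This group contains $H$. Since the complement of the arcs is a disc, we have the following description.
\begin{itemize}[leftmargin=*]
\item The classes $v[s]$ span. The boundary of $v[s]$ is the projection of $v$ to $V^{g_s}$, and $\Habs=\sum_s(1-g_s)V[s]$.
\item $v[s]=0$ if and only if $v$ lies in
\[
Z_s=\{v: g_{s'}v=v\text{ for all }s'\neq s\}.
\]
On $Z_s$ we have $g_s=-1$. By transitivity, $Z_s$ is zero or is spanned by a vector with all entries $\pm1$.
\item Dragging the arcs while $t$ goes around $s$ gives the monodromy
\begin{equation}\label{eq:mon}
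\begin{aligned}
M_s(v[s])&=-(g_sv)[s],\\
M_s(v[s'])&=v[s']\pm(g_sv-v)[s]\qquad(s'\neq s).
\end{aligned}
\end{equation}
\end{itemize}
This is the middle convolution of Katz \cite{Katz,DR}.

Call a form $a$ \emph{admissible} if $a/\sqrt{z-t}$ is holomorphic on $\hat X_t$. This is a local $L^2$ condition, independent of $t$ and preserved by $G$-equivariant projections. For example, $\sigma$ is admissible. For a $G$-invariant subspace $U\subseteq V$ put $\Habs(U)=\sum_s(1-g_s)U[s]$. This is the homology of $\PP^1$ with coefficients in $U$ twisted by $\sqrt{z-t}$. Hence $\Habs=\Habs(U)\oplus\Habs(U^\perp)$ is an orthogonal sum of symplectic Hodge structures, and
\begin{equation}\label{eq:dim}
\dim\Habs(U)=\sum_s\dim(1-g_s)U-\dim U
\end{equation}
is twice the dimension of the space of admissible $U_\CC$-valued forms. In particular $\Habs(Z_s)=0$. Define
\[
E_s=\{v\in V:v[s]\in R\},\qquad E=\sum_sE_s,\qquad W=E^\perp.
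\]
Note that $Z_s\subseteq E$. Let $P:V\to W$ be the orthogonal projection and $u_i=Pe_i$.

\begin{lem}\label{lem:W}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $E$ is $G$-invariant and $R\cap\Habs=\Habs(E)$.
\item The boundary over $s$ of any element of $R$ lies in $E$.
\item $\sigma$ takes values in $W_\CC$. The vectors $u_i$, $i\in I$, are distinct and have the same length.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:mon}, $g_sE_s=E_s$ and $(g_s-1)E_{s'}\subseteq E_s$. So $E$ is invariant and $\Habs(E)\subseteq R$. If $\gamma\in R\cap\Habs(W)$, then $(M_s-1)\gamma=v[s]$ with $v\in W\cap E_s=0$, so $\gamma$ is monodromy invariant. Since $\sum_{s'\neq s}(1-g_{s'})V=Z_s^\perp$, we have $(M_s-1)\Habs=(1-g_s)V[s]$. Thus $\Habs$ has no coinvariants, and by duality no invariants. This proves (i).

For $\gamma\in R$ write $(M_s-1)\gamma=v[s]$ with $v\in E_s$. The projection of $v$ to $V^{g_s}$ lies in $E$ and is $-2$ times the boundary of $\gamma$ over $s$. This proves (ii).

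If $v\in E_s$, then $\int_s^t\langle\sigma,v\rangle\sqrt{z-t}=0$ for all $t$. Integrating the Puiseux series at $s$ term by term gives $\langle\sigma,v\rangle=0$. Hence $\sigma_i=\langle\sigma,u_i\rangle$, so the $u_i$ are distinct. They form one $G$-orbit.
\end{proof}

We record two consequences. A line meets a sphere in at most two points. So, writing $\parallel$ for proportionality, for $j,k\neq\pm i$ we have
\begin{equation}\label{eq:sphere}
u_j\nparallel u_i,\qquad u_j-u_i\nparallel u_i,\qquad u_j-u_i\parallel u_k-u_i\ \Rightarrow\ j=k.
\end{equation}
Also, if the dual of an absolute class $v[s]$ lies in $\Tabs$, then $v[s]$ is orthogonal to $\Habs(E)$, and therefore
\begin{equation}\label{eq:dual}
v-Pv\in Z_s.
\end{equation}

\subsection*{Collisions of zeros}

Fix $s\in S$ and small discs around the points of $z^{-1}(s)$. Call a saddle connection \emph{short} if it lies in one of these discs. Let $p\in z^{-1}(s)$ have ramification index $\rho$, and let $k\geq-1$ be the order of $q_0$ at $p$. In a coordinate with $\zeta^\rho=z-s$,
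\[
q_t=\bigl(\zeta^\rho-(t-s)\bigr)\zeta^k(c+O(\zeta))\,d\zeta^2,\qquad c\neq0.
\]
Let $t\to s$ along the chosen arc and rescale $\zeta$. We see that $p$ is joined to the $\rho$ nearby moving zeros by straight segments, the \emph{spokes}, with classes $e_i[s]$. Their lengths are asymptotically equal, and consecutive angles tend to $(k+2)\pi/\rho$.

The flat disc around $p$ is obtained from a cone of angle $(k+2)\pi$ by inserting a half-plane along the ray prolonging each spoke. This description persists under deformation as long as the spokes have distinct directions in the cone. A geodesic entering a half-plane does not return. Hence a short saddle connection is either a spoke or a \emph{chord}, which joins two moving zeros and is homotopic to the union of their spokes. A chord has class $(e_i-e_j)[s]$ with $j\neq\pm i$, and is determined by $i$ and $j$.

The next lemma is a version of the monodromy argument of \cite{BDG}.

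\begin{lem}\label{lem:PL}
Let $t$ be close to $s$. Let $q\in N$ be obtained from $q_t$ by a rotation and a deformation that is small compared with the discs. Suppose that the horizontal short saddle connections of $q$ are $N$-parallel. They form disjoint trees $\Gamma$. Let $n_\Gamma-2$ be the sum of the orders of the vertices of $\Gamma$. For even $n_\Gamma$, let $c_\Gamma$ be the anti-invariant lift of a curve surrounding $\Gamma$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Some path in $N$ collapses these trees and nothing else.
\item For all $v\in T$ we have $\sum_{n_\Gamma\text{ even}}n_\Gamma^{-1}\,v(c_\Gamma)\,c_\Gamma^*\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
Each disc contains at most one pole, so it contains no horizontal loop and no recurrent leaf. Let $b\in T$ be the limit of $\re\omega_t$ as $t\to s$, where $\omega_t$ is rotated along with $q$. Then $b$ vanishes on short saddle connections. Outside the discs $q$ is nearly isometric to $q_s$. A passage through a disc changes the integral of $b$ by at most the diameter of the disc, and between passages a leaf travels much farther. So $b$ is positive on all asymptotic cycles and on all horizontal saddle connections that are not short.

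By (F4), the half-open segment from $\re\omega$ to $b$ defines a path in $N$. Applying (F4) to the foliation with the trees contracted gives a differential $q^*$ with real part $b$. Cutting $q^*$ into rectangles and varying their widths recovers the end of the path, which therefore converges to $q^*$. This proves (i).

Take the closure of $N$ in the bundle of quadratic differentials over $\calM_{g,n}$. Let $N_0$ be the normalization of the local irreducible component at $q^*$ that contains our branch. The part of $N_0$ over the stratum is connected. There the arcs joining singularities near the collapsed points span a local system on which $T$ has rank one. So all saddle connections near these points stay parallel, with constant ratios, and the trees can only rotate and change scale.

Choose a holomorphic disc in $N_0$ centered over $q^*$ and otherwise over the stratum. Along a multiple of a small loop in this disc, the arguments of the periods of all edges increase by the same amount $\Phi>0$. The tree $\Gamma$ makes a full turn relative to its surroundings when the argument increases by $n_\Gamma\pi$. So, after taking a further multiple, the monodromy consists of $\Phi/(n_\Gamma\pi)$ Dehn twists around each $\Gamma$, and these numbers are even. This mapping class preserves $T$. The twists with $n_\Gamma$ odd act trivially on $H^*$, and the Picard--Lefschetz formula gives (ii).
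\end{proof}

\begin{prop}\label{prop:spoke}
Let $p$ be a zero of order $k\geq2$ over $s$, let $t$ be close to $s$, and let $q\in N$ be generic and very close to $q_t$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $k$ is odd, then $N$ has full rank.
\item If $k$ is even, then a spoke at $p$ is parallel to no other short saddle connection of $q$, and some rel vector in $T$ moves $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Make a spoke $e_j[s]$ at $p$ horizontal. By \eqref{eq:sphere}, the other horizontal short saddle connections are chords $\gamma[s]$, disjoint from each other and from the spoke. Write $P\gamma=c_\gamma u_j$, where $c_\gamma\neq0$ is the ratio of the periods. A chord has $n_\Gamma=4$ and the spoke has $n_\Gamma=k+3$. Lemma \ref{lem:PL} and \eqref{eq:dual} give $x-Px\in Z_s$, where
\[
x=\lambda e_j+\tfrac12\sum_\gamma c_\gamma\gamma,\qquad
\lambda=\begin{cases}2/(k+3)&k\text{ odd},\\0&k\text{ even}.\end{cases}
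\]
If $e_j\in W+Z_s$, then $E=Z_s$ by transitivity and $N$ has full rank.

Suppose there are no chords. For odd $k$ we get $e_j\in W+Z_s$. For even $k$, collapse the spoke by Lemma \ref{lem:PL}; this does not change the topology of $\hat X$. If no rel vector in $T$ moved $p$, the boundary orbit closure in (F3) would have a hyperplane of $\Tabs$ as its absolute tangent space, contrary to (F2).

Now suppose there is a chord. We show that $k$ is odd and $e_j\in W+Z_s$. The vector $Px$ is a positive multiple of $u_j$, so for some $h>0$
\[
(Px)_i=h\cos\angle(u_i,u_j),\qquad \langle Px,\gamma\rangle=hc_\gamma.
\]
If $Px=x$, these give $h=\lambda$ and $h=1$, which is false. So $Px=x-cv$ with $c\neq0$, where $v=\sum_{i\in J}e_i$ spans $Z_s$, $I=J\sqcup-J$, and $j\in J$.

For a chord $\gamma=e_i-e_{i''}$, the vector $e_i+e_{i''}$ is orthogonal to $x$. It is also orthogonal to $Px\parallel u_i-u_{i''}$, and hence to $v$. So after a change of sign, every chord is $\gamma=e_i+e_{i'}$ with $i,i'\in J$. Now $h=\lambda-c$ and $c_\gamma-2c=hc_\gamma$. Hence all $c_\gamma$ have the same value $2a\neq0$, and $c=a(1-h)$. For $i\in J\setminus\{j\}$ it follows that $\cos\angle(u_i,u_j)$ equals $a$ if $i$ is an end of a chord, in which case $u_i+u_{i'}=2au_j$. For any remaining $i$ it equals
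\begin{equation}\label{eq:kappa}
\kappa=-\frac ch=\frac{a(1-\lambda)}{a-\lambda}.
\end{equation}

If $k$ is even, then $g_s^\rho$ fixes $j$, and $g_sv=-v$ forces $\rho$ to be even. The ends of chords come in pairs, so a remaining index exists. But $\kappa=1$, contrary to Lemma \ref{lem:W}. So $k$ is odd and $0<\lambda\leq\frac13$.

If there is no remaining index, or if $\kappa=a$, then $Px$ is a nonzero combination of $e_j$ and $v$, so $e_j\in W+Z_s$. Assume otherwise. By transitivity, any two vectors of $\{u_i\}_{i\in J}$ have cosine $a$ or $\kappa$. Moreover, if $u,u'$ have cosine $a=\cos\varphi$, then $2au-u'$ is again in this set. Thus $\cos2\varphi$ and $\cos3\varphi$ lie in $\{1,a,\kappa\}$. Since $a\neq0,\pm1$, there are two cases.

In the first, $a=-\frac12$ and $u_j+u_i+u_{i'}=0$. Pairing with a remaining vector gives $\kappa\in\{0,\frac14,1\}$. But \eqref{eq:kappa} gives $\kappa=(1-\lambda)/(1+2\lambda)\in[\frac25,1)$. In the second, $\kappa=\cos2\varphi=\cos3\varphi$, so $a+\kappa=-\frac12$ and $a\kappa=-\frac14$. Then \eqref{eq:kappa} gives $\lambda=\frac12$. Both cases are impossible.
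\end{proof}

\subsection*{Zeros of even order}

Let $p$ be a zero of order $2l\geq2$. By Proposition \ref{prop:spoke} and (F4), a rel deformation in $N$ collapses any chosen spoke at $p$ and nothing else. This produces a zero of order $2l+1$. The curve $\hat X$ stays smooth, and the Hodge decomposition of $\Tabs$ extends to the limit. We write $y$ for the new zero and for its preimage.

\begin{lem}\label{lem:merge}
Suppose a path in $N$ collapses a spoke at $p$ and nothing else.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item On the limit, $\alpha(y)\beta(y)=0$ for all holomorphic anti-invariant forms $\alpha\in\Tabs\otimes\CC$ and $\beta\perp\Tabs$.
\item If $N$ has full rank, then no element of $R$ has boundary at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Near the limit there is an anti-invariant coordinate $\xi$ in which $\omega$ is a unit times $\xi^2(\xi^2-\xi_0^2)^l\,d\xi$, with $\xi_0\to0$. For $j\geq1$,
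\begin{equation}\label{eq:res}
\Res_{\xi=\xi_0}\frac{d\xi}{\xi^2(\xi^2-\xi_0^2)^j}=\frac12\binom{-3/2}{j-1}\xi_0^{-2j-1}\neq0.
\end{equation}
Extend $\alpha,\beta$ along the path and apply \eqref{eq:rauch} to a rel vector moving $p$. The residues at the other zeros are bounded, so $\Res_p(\alpha\beta/\omega)$ is bounded. Now \eqref{eq:res} with $j=l$ gives (i).

For (ii), suppose $\gamma\in R$ has boundary at $p$. Choose an anti-invariant form $\beta$ with simple poles whose class has the same boundary. By (F2), the absolute class $\beta-\gamma$ annihilates all holomorphic forms. So it is holomorphic, and we may assume it is zero. Along the path $\beta$ then has constant periods, and near $y$ it is $c\,\xi_0\,d\xi/(\xi^2-\xi_0^2)$ plus a bounded holomorphic form, with $c\neq0$. The same argument with $j=l+1$ shows that all anti-invariant holomorphic forms vanish at $y$.

These forms are the sections of $K\otimes L$ on the base curve, where $L^2$ is the bundle of the divisor of odd singularities. A base point at $y$ forces $L=\mathcal O(y)$. Then $y$ is linearly equivalent to the only other odd singularity, so $\hat X$ is rational. This contradicts $\omega\neq0$.
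\end{proof}

\begin{prop}\label{prop:unram}
If there is an even zero and $z$ is unramified at every even zero, then $N$ has full rank.
\end{prop}

\begin{proof}
Otherwise there is a nonzero admissible $E_\CC$-valued form $b$. Take $s$ under an even zero. Among the even zeros over $s$, choose $p$ at which the vanishing order $j$ of $b$ is smallest. Let $2l$ be the order of the zero $p$. Put
\[
\tau=t-s,\qquad\alpha=\sigma/\sqrt{z-t},\qquad\beta=b/\sqrt{z-t}.
\]
We collapse the spoke at $p$ and show that neither form vanishes at $y$.

The coefficient of $(z-s)^l\,dz$ in $\sigma$ is a $g_s$-invariant vector of $W_\CC$. By Lemma \ref{lem:W}(ii), its entries at the even zeros over $s$ define a rel vector $w\in T_\CC$. It moves $p$ and moves no zero of order greater than $2l$. Deform $q_t$ by the multiple of $w$ that collapses the spoke at $p$; this multiple has size $O(|\tau|^{l+3/2})$. Other spokes may collapse too. They do not if we start from a generic point near $q_t$, by \eqref{eq:sphere}. So Lemma \ref{lem:merge}(i) holds on the resulting surface by continuity.

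Near each even zero over $s$, the function $\xi=\sqrt{z-t}$ is a coordinate on a disc of fixed radius in $\hat X_t$. The deformation changes the flat structure only in the smaller discs $|\xi|\leq C|\tau|^{1/2}$. It is therefore given by an invariant Beltrami differential $\mu$ supported in these discs, with $\|\mu\|_\infty$ bounded away from $1$. At a zero of order $2l'<2l$ the relative change of the spoke is $O(|\tau|^{l-l'})$, and we take $\mu$ of this size there. At $p$ we take $\mu$ to converge uniformly after rescaling $\xi$ by $\tau^{1/2}$. Then
\begin{equation}\label{eq:L2}
\|\mu\alpha\|_2=O(|\tau|^{l+1/2}),\qquad\|\mu\beta\|_2=O(|\tau|^{j+1/2}).
\end{equation}

Let $\beta^\mu$ be the holomorphic form on the new surface with class in $\beta+H^{0,1}(\hat X_t)$, and define $\alpha^\mu$ likewise. Since $\Tabs$ is a Hodge substructure on both surfaces, $\alpha^\mu\in\Tabs\otimes\CC$ and $\beta^\mu\perp\Tabs$. We have $\beta^\mu=f+\mu f$ with $f=\beta+\mathcal S(\mu f)$. Here $\mathcal S$ is the Beurling transform of $\hat X_t$: it sends $\bar\partial h$ to $\partial h$, kills harmonic forms, and has norm $1$. By \eqref{eq:L2}, $\|\mu f\|_2=O(|\tau|^{j+1/2})$.

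On the fixed disc at $p$, $\mathcal S(\mu f)$ differs from the planar Beurling transform of the restriction of $\mu f$ by a holomorphic form of norm at most $2\|\mu f\|_2$. On the small disc this error is $O(|\tau|^{j+1/2})\,d\xi$, while $\beta$ has size $|\tau|^j\,d\xi$. So after rescaling, $\beta^\mu$ converges to the solution of the planar problem for the form $u^j\,d\xi$, where $u=1+\xi^2$.

To compute it, put $n=2l+3$ and
\[
\int_1^u u^l\sqrt{u-1}\,du=\tfrac2n\,u^{n/2}F(1/u),\qquad\eta=u^{1/2}F(1/u)^{1/n}.
\]
The function $\eta$, defined near infinity, extends to a global coordinate on the deformed plane, with $y$ at the origin. The primitive of the planar solution is entire in $\eta$ and differs from $\int u^jd\xi$ by a function vanishing at infinity. So it is the polynomial part of $\int u^jd\xi$ in $\eta$. Its derivative at $y$ is
\begin{equation}\label{eq:coef}
\frac1{2\pi i}\oint\frac{u^j\,d\xi}{\eta}=[x^j]\ (1-x)^{-1/2}F(x)^{-1/n}.
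\end{equation}
Differentiation shows that $F(x)=(1-x)^{3/2}\sum_{i=0}^lF_ix^i$ with $F_0=1$ and $F_{i+1}/F_i=(l-i)/(l-i+\frac12)$. These coefficients are positive and decreasing. By the Enestr\"om--Kakeya theorem, $\sum F_ix^i=\prod_{a=1}^l(1-r_ax)$ with $|r_a|\leq1$. Therefore
\[
\log\bigl((1-x)^{-1/2}F(x)^{-1/n}\bigr)=\sum_{i\geq1}\Bigl(\frac12+\frac1n\Bigl(\frac32+\sum_ar_a^i\Bigr)\Bigr)\frac{x^i}i
\]
has positive coefficients, and \eqref{eq:coef} is positive for every $j\geq0$.

Thus $\beta^\mu(y)\neq0$ for small $\tau$. The same computation with $l$ in place of $j$ gives $\alpha^\mu(y)\neq0$. This contradicts Lemma \ref{lem:merge}(i).
\end{proof}

It remains to treat an even zero at which $z$ is ramified.

\begin{lem}\label{lem:free}
Let $p$ be an even zero over $s$ with $\rho\geq2$. Then $p$ is free. Moreover, there are sheets $i$ and $i'=g_si$ at $p$ such that $T$ contains the dual of a cycle over the disc at $p$ that represents $(e_i-e_{i'})[s]$ there.
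\end{lem}

\begin{proof}
Take $q$ as in Proposition \ref{prop:spoke}, and collapse the shortest spoke $e_i[s]$ at $p$ by a rel deformation. We first check that the other spokes at $p$ survive. Normalize the holonomy of the shortest one to be $1$. The others have holonomy $e^{\sqrt{-1}\psi}+o(1)$, of modulus at least $1$, and the deformation subtracts $c\in[0,1]$. For $0<\psi<2\pi$, the argument of $e^{\sqrt{-1}\psi}-c$ is strictly increasing in $\psi$, and at $c=1$ it lies in $(\frac\pi2,\frac{3\pi}2)$. A spoke with $\psi\equiv0$ modulo $2\pi$ turns by at most $\frac\pi2+o(1)$, and appreciably only when $c$ is near $1$. So the directions in the cone remain distinct.

On the limit $q'$, the short saddle connections in this disc are again spokes and chords, and the spokes at $y$ have classes $(e_a-e_i)[s]$. Make the spoke $\ell$ with $a=i'$ horizontal. The point $q'$ is generic in a hyperplane of $T_\CC$ transverse to a rel vector, so parallel absolute classes are $N$-parallel. By \eqref{eq:sphere}, no other horizontal short saddle connection meets $\ell$.

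Now reopen $y$ by rel, creating a very small vertical spoke of holonomy $\delta$ and generic length. The horizontal short saddle connections are then $N$-parallel. Number the $n=2l+3\geq5$ horizontal rays at $y$ cyclically, with $\ell$ on ray $0$. The three horizontal rays of the new simple zero follow three consecutive rays of $y$, and turning $\delta$ by $\pi$ shifts this triple by one. Start from the triple $\{0,1,2\}$ and turn $\delta$ by $0$, $2\pi$ and $(n-1)\pi$. We obtain three points of $N$, with triples
\[
\{0,1,2\},\qquad\{2,3,4\},\qquad\{-1,0,1\}.
\]
They have the same periods and are identical outside a tiny neighborhood of $y$. In the first and third, $\ell$ becomes an isolated horizontal chord. In the second it disappears. All other horizontal trees agree.

Subtracting the vectors given by Lemma \ref{lem:PL}(ii) shows that the duals of both chords lie in $T$. On $\hat X$, the two preimages of $p$ have changed sides of the lifted chord between the first and the third point. So the two duals differ by a nonzero rel vector moving only $p$.
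\end{proof}

\begin{prop}\label{prop:ram}
If $z$ is ramified at an even zero $p$, then $N$ has full rank.
\end{prop}

\begin{proof}
Suppose $b\neq0$ is an admissible $E_\CC$-valued form. Let $\gamma=e_i-e_{i'}$ be as in Lemma \ref{lem:free} and put $V'=(G\gamma)^\perp$. By \eqref{eq:dual}, $\gamma-P\gamma\in Z_s$, so $E\subseteq V'+Z_s$. Admissible forms have no component in $Z_s$, so $b$ takes values in $V'_\CC$.

Let $a$ be any admissible $W_\CC$-valued form. Expand $f=ab/\sigma$ at $p$ as $\sum f_m\zeta^{m-1}d\zeta$. By \eqref{eq:rauch} and Lemma \ref{lem:free}, the form $f\,(z-t)^{-3/2}$ has zero residue at $p$ and zero period on $\gamma[s]$, for all $t$ near $s$. The $m$-th term contributes a multiple of $(t-s)^{m/\rho-3/2}$, so the terms can be treated separately. The residue gives $f_m=0$ when $\rho\mid m$ and $m\leq0$. When $\rho\nmid m$, the period is a nonzero multiple of $f_m\Gamma(m/\rho)/\Gamma(m/\rho-\frac12)$. Hence
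\begin{equation}\label{eq:exp}
f_m\neq0\quad\Rightarrow\quad m/\rho\in\{1,2,3,\dots\}\cup\{\tfrac12,-\tfrac12,-\tfrac32,\dots\}.
\end{equation}
So $\langle f,\gamma\rangle$ is a finite sum of half-integral powers of $z-s$, and is fixed by all $g_{s'}$ with $s'\neq s$. The same then holds for $\langle f,P\gamma\rangle$. But $W$ has no nonzero vector fixed by these elements, and neither does its equivariant image $\langle f,W\rangle$. Thus $\langle f,P\gamma\rangle=0$, and $f$ takes values in $(V'+Z_s)_\CC$.

Identify two sheets if all vectors of $V'+Z_s$ agree on them. This defines a factorization of $z$ through a map $\phi:X\to Y$ of some degree $D$. Let $V_Y\supseteq E$ be the space of vectors that are constant on the classes. Both $b$ and $f$ take values in $(V_Y)_\CC$.

\emph{Case $D=1$.} Then $Z_s\neq0$, and the sets of sheets on which all of $V'$ agrees are pairs. In particular $\rho=2$. Let $a$ be the average of $\sigma$ over these pairs. It is nonzero by primitivity. It is admissible and $W_\CC$-valued, because $\sigma-a$ is admissible with values in the complexification of $V'^\perp\subseteq W+Z_s$. Since $a/\sigma$ is regular at $p$, the form $f$ vanishes there at least to the order of $b$. So $f_m=0$ for $m<2$, and \eqref{eq:exp} gives $f_i=f_{i'}$. Hence $\sigma_i=\sigma_{i'}$, a contradiction.

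\emph{Case $D\geq2$.} No nonzero admissible $a$ takes values in $(W\cap V_Y)_\CC$, since $\sigma=ab/f$ would then be constant on classes. So every admissible $(V_Y)_\CC$-valued form is $E_\CC$-valued, and $\sigma$ has sum zero on each class. By primitivity $D\geq3$.

The admissible forms are the sections of $K_X\otimes L$, where $L$ defines the double cover and $\deg L\geq d/2$. Since $a/\sigma=f/b$ is constant on classes, these sections restrict to a space of dimension at most two on a general fiber $\phi^{-1}(x)$. By Serre duality, $\phi^*\mathcal O(x)\otimes L^{-1}$ has a nonzero section. So either $d=D$, or $d=2D$ and $\phi^*\mathcal O(x)=L$ for general $x$. In both cases $Y$ is rational.

Suppose $Z_s\neq0$. Its generator takes opposite values on $i$ and $i'$, so $V_Y=V'\oplus Z_s$ is a sum of two characters. Their product defines the double cover $Y\to\PP^1$. The character $V'$ is trivial at $s$, and by \eqref{eq:dim} it is nontrivial at three or more points of $S$. So $Y\to\PP^1$ has at least four branch points, a contradiction.

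Hence $Z_s=0$ and $f_i=f_{i'}$. By \eqref{eq:exp}, $f$ vanishes at $p$ to order at least $\rho-1$, for all choices of $a$ and $b$. The forms $b/\sqrt{z-t}$ are the pullbacks of all holomorphic forms on a double cover of the rational curve $Y$, and $\phi$ has local degree $\rho$ at $p$. So every $b$ vanishes at $p$, and some $b$ vanishes to order exactly $\rho-1$. As $\deg L\geq2$, the bundle $K_X\otimes L$ has no base point, so some $a$ is nonzero at $p$. For this pair $f$ has order $\rho-1-l$, where $2l\geq2$ is the order of the zero $p$. This is a contradiction.
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Propositions \ref{prop:spoke}, \ref{prop:unram} and \ref{prop:ram}, $N$ has full rank, so $R\cap\Habs=0$. Lemma \ref{lem:merge}(ii), applied to each even zero, gives $R\subseteq\Habs$. Hence $R=0$, and $N$ is open and closed in its stratum.
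\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A pencil through a very general member of the linear system also generates $N$. Write it as $(z-t)q_0$. It is the pullback of a primitive pencil on the curve with function field $\CC(z,q_0/dz^2)$. Let $N'$ be generated by that pencil. Covers of a fixed degree are compatible with the $\GL(2,\RR)$-action, and the base stays in a compact subset of its stratum whenever the cover does. So $N$ is a locus of covers of $N'$.

If the stratum of $N'$ has a zero of order at least two, Theorem \ref{thm:dense} applies. Otherwise $N'$ lies in a principal stratum, and is totally geodesic by \cite[Prop.~1.5]{KW}. It has rank at least two, because $\omega_t$ and $\partial_t\omega_t$ are independent holomorphic forms. By \cite[Thm.~1.1]{Jia} and \cite[Cor.~1.6]{AJ}, a totally geodesic orbit closure of rank at least two is a locus of covers of a principal stratum or of an exceptional orbit closure.
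\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
A locus of covers of an exceptional orbit closure has rank two and at least three zeros. At a general member $q=\omega^2$ of $\mathscr D$, the forms $q'/\omega$ with $q'\in\mathscr D$ are holomorphic and lie in $\Tabs\otimes\CC$. So $r+1\leq\rank(N)$.
\end{proof}

\subsection*{Dense orbits from cyclic covers}

Theorem \ref{thm:dense} gives explicit one-parameter families of dense orbits. Let $s_1,\dots,s_k\in\CC$ be distinct, and let $\theta_1,\dots,\theta_k$ be positive rational numbers with $\sum(1-\theta_i)=\frac52$. Let $X$ be the smallest cover of $\PP^1$ on which
\[
q_t=(z-t)\prod_i(z-s_i)^{2\theta_i-2}\,dz^2
\]
is single-valued. By the Schwarz--Christoffel formula, every rational polygon with an angle $3\pi/2$ unfolds to a half-translation surface of this form.

\begin{cor}
If some $2\theta_i$ has numerator at least $4$ in lowest terms, then for all but countably many $t$ the orbit of $(X,q_t)$ is dense in a component of its stratum.
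\end{cor}

\begin{proof}
The pencil is primitive because $X$ is minimal. If $2\theta_i$ has numerator $a$, then $q_t$ has order $a-2$ over $s_i$. By Theorem \ref{thm:dense}, each of the countably many proper orbit closures contains $q_t$ for only finitely many $t$.
\end{proof}

\begin{remark}
Our argument uses that the family is linear, and we do not classify orbit closures containing a nonlinear curve in a projectivized fiber. Also, for a pencil that is not primitive, we describe only the smallest orbit closure containing it.
\end{remark}

\end{document}
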